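# Beyond the Hölder exponent: sharp uniform-in-time rates for multiscale diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Zhang proved that the joint law of a fully coupled slow–fast diffusion converges at rate $\varepsilon^\beta$, uniformly in time, where $\beta$ is a Hölder exponent of the coefficients in the slow variable. We improve this rate. For nondegenerate noise we obtain every exponent $\kappa\le1$ below $2\beta$. For Langevin systems we obtain the rate $\varepsilon$ for every $\beta>0$. Both thresholds are optimal. More generally, the exponent improves for every $\beta<1$ whenever the fast variable has some nondegenerate noise of its own. An example shows that without a condition of this kind, a resonance makes $\beta$ optimal.

## 1. Setting and results

For $\varepsilon\in(0,1)$, let $Z=(X,Y)\in\mathbb R^d\times\mathbb R^n$ solve
$$dX=(\varepsilon^{-2}b+\varepsilon^{-1}c)(Z)\,dt+\sqrt2\,\varepsilon^{-1}\sigma(Z)\,dW,\qquad dY=(F+\varepsilon^{-1}H)(Z)\,dt+\sqrt2\,G(Z)\,dW.$$
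Its generator is $L_\varepsilon=\varepsilon^{-2}L_1+\varepsilon^{-1}L_0+L_2$, where
$$L_1=\sigma\sigma^*:\nabla_x^2+b\cdot\nabla_x,\quad L_0=c\cdot\nabla_x+H\cdot\nabla_y+2\sigma G^*:\nabla_x\nabla_y,\quad L_2=GG^*:\nabla_y^2+F\cdot\nabla_y.$$

For fixed $y$, let $X^y$, $P^y_t$ and $\mu_y$ be the diffusion, semigroup and invariant measure of $L_1$. Write $\bar f(y)=\mu_y(f(\cdot,y))$. Let $\Phi$ solve $L_1\Phi=-H$, $\bar\Phi=0$, and let $\Gamma$ be the symmetric part of $H\otimes\Phi+2G\sigma^*\nabla_x\Phi$. The homogenized semigroup $\bar P_t$ has generator
$$\bar L=\mathcal G:\nabla^2+\mathcal F\cdot\nabla,\qquad \mathcal F=\overline{F+L_0\Phi},\qquad \mathcal G=\overline{GG^*+\Gamma}.$$
We study
$$\mathrm{Err}_t(\varphi,z)=E_z\varphi(Z_t)-\bar P_t\bar\varphi(y),\qquad z=(x,y).$$

A *weight* is a function $C(1+|\cdot|)^p$. We write $\varrho$ for weights in $z$ and $\omega$ for weights in $y$. They may change from line to line, but never depend on $\varepsilon$, time or frequency.

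The space $\mathbf C^{a,r}$ consists of the $r$-Hölder functions of $y$ with values in the $a$-Hölder functions of $x$, whose norms on unit balls are bounded by a multiple of a given weight. It is denoted $\mathbf C^a_\rho\mathbf C^r_\omega$ in [XZ]. Exponent $r=1$ means Lipschitz.

The following are the hypotheses of [XZ]. In them $p$ is arbitrary, the weights may depend on $p$, and $\ell_0,\bar\ell$ are bounded and nonincreasing.

- **(H0)** The system is weakly well posed, and $\sup_{t,\varepsilon}E_z|Z_t|^p\le\varrho(z)$.
- **(H1)** The frozen equation is well posed, $\sigma\sigma^*\ge1/\varrho$, and $\bar H=0$. If $|f|\le(1+|x|)^p$, then $|P^y_tf(x)-\mu_yf|\le\ell_0(t)\varrho(x,y)$, where $\int_0^\infty t\ell_0\,dt<\infty$.
- **(H2)** The homogenized equation is well posed, $\mathcal G\ge1/\omega$, and its invariant measure $\bar\mu$ has all moments. If $|f|\le(1+|y|)^p$, then $|\bar P_tf-\bar\mu f|\le\bar\ell(t)\omega$, where $\bar\ell=\bar\ell_p$ is integrable.
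- **(R)** For some $\alpha\in(0,1]$ and $0<\beta\le\nu\le1$, we have $b,\sigma,H\in\mathbf C^{\alpha,1+\beta}$, $\;c,F\in\mathbf C^{\alpha,\beta}$ and $G\in\mathbf C^{\alpha,\nu}$.

The regularity assumption of [XZ] is the case $\nu=\beta$.

### Previous results

Convergence of $Y$ for fully coupled systems on the whole space was proved by Pardoux and Veretennikov [PV]. Röckner and Xie [RX, Theorem 2.3(iv)] obtained the rate $\varepsilon^\beta$ on bounded time intervals, for independent nondegenerate noises and $C^{2+\beta}$ observables of $Y$. They expected their rates to be rather sharp.

The best result we know under the hypotheses above is [XZ, Theorem 1.1]: for $\gamma>\beta$,
$$|\mathrm{Err}_t(\varphi,z)|\le\varrho(z)\Big(\varepsilon^\beta\|\varphi\|_{\mathbf C^{\alpha,\gamma}}+\ell_0(t/\varepsilon^2)\|\varphi-\bar\varphi\|_{\mathbf C^{0,0}}\Big).$$
For Langevin systems, order $\varepsilon$ is known when the force is at least Lipschitz. See [BW], [XZ] with $\beta=1$, and the recent central limit theorem [LXYZ], which assumes a $C^{1+\beta}$ force.

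### New results

We add one condition:

**(N)** $\quad|\sigma^*\zeta+G^*\xi|^2\ge|\zeta|^2/\varrho\quad$ for all $\zeta\in\mathbb R^d$, $\xi\in\mathbb R^n$.

The case $\xi=0$ is already part of (H1). So (N) is automatic for independent noises ($\sigma G^*=0$), however degenerate $G$ is. It is also automatic in the first three cases of the following table, which defines a gain $\chi$. Put $\Theta=\binom{\sigma}{G}$.

| Case | Assumption | Gain $\chi$ |
|---|---|---|
| E (elliptic) | $\Theta\Theta^*\ge1/\varrho$ | $\nu$ |
| L (Langevin) | $F=G=0$, $H=x$, $b=-A(y)x$, $\sigma=\sigma(y)$ | $\nu=1$ |
| Z | $G=0$ | $\beta$ |
| general | (N) only | $\beta\min(\nu,\frac12)$ |

**Theorem 1.** *Assume (H0)–(H2), (R) and (N). Let $\beta\le\kappa\le1$ and $\kappa<\beta+\chi$. Then, for all $t>0$, $\varepsilon$ and $z$,*
$$|\mathrm{Err}_t(\varphi,z)|\le\varrho(z)\Big(\varepsilon^\kappa(1\wedge t)^{-q}\|\varphi\|_{\mathbf C^{\alpha,\gamma}}+\ell_0(t/\varepsilon^2)\|\varphi-\bar\varphi\|_{\mathbf C^{0,0}}\Big)$$
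*in each of the following situations:*

*(i) $\gamma>\kappa$ and $q=0$;*

*(ii) $\gamma=\beta$ and $q>(\kappa-\beta)/2$.*

In particular:

- In the elliptic case the exponent essentially doubles. The rate is $\varepsilon$ as soon as $\beta>1/2$, and for every $\beta>0$ if $G$ is Lipschitz in $y$.
- The Smoluchowski–Kramers estimate of [XZ, §6] holds with $\varepsilon$ in place of $\varepsilon^\beta$ when $\gamma>1$, with no further assumption on the system. This covers their energy and entropy-production corollaries.
- If $E_z\varphi(Z_t)\to\pi_\varepsilon(\varphi)$ as $t\to\infty$, as assumed in [XZ, Theorem 1.4], then $|\pi_\varepsilon(\varphi)-\bar\mu(\bar\varphi)|\le C\varepsilon^\kappa\|\varphi\|_{\mathbf C^{\alpha,\beta}}$.

Say that a system *admits the exponent $\kappa$* if $\sup_{t\ge1}|\mathrm{Err}_t(\varphi,z)|\le\varrho(z)\varepsilon^\kappa$ for each coordinate function $\varphi$.

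**Theorem 2.** *There are systems satisfying (H0)–(H2) and (R) of the following kinds.*

*(a) For any $0<\beta\le\nu<1$, a system in case E admitting no exponent above $\beta+\nu$.*

*(b) Linear systems in cases E and L admitting no exponent above $1$.*

*(c) For any $0<\beta<1$, a system with smooth $G$ admitting no exponent above $\beta$.*

By (c), condition (N) cannot simply be dropped. We do not settle the endpoint $\kappa=\beta+\chi$, and we do not claim that the last two gains in the table are optimal.

### Method

In [RX, XZ] the residual of a mollified two-scale expansion is bounded pointwise by $\varepsilon^\beta$. We show that this residual oscillates in $y$, and that the law of $Z_t$ nearly annihilates oscillating functions. At frequencies $1/\varepsilon$ and above, the second fact needs a Cramér condition for the frozen system, which we derive from (N).

Using the noise to beat a Hölder exponent is familiar for Euler schemes [BDG, Ho]. Freezing coefficients on a short final interval goes back to [FP]. Twisted semigroups are the standard Nagaev–Guivarc'h tool for local limit theorems; see [DL] for fast–slow dynamical systems. The splitting $\varphi=\bar\varphi+(\varphi-\bar\varphi)$ follows [XZ].

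## 2. Standard estimates

We may lower the exponents in Theorem 1 while keeping all its strict inequalities. In (ii) we lower $\beta$ more than $\gamma$. So in §§2–5 we assume
$$\alpha<1,\qquad\beta\le\nu<1,\qquad\beta<\kappa,\qquad\gamma\in(\beta,1+\beta)\setminus\{1\},\qquad q<1.$$
In case L, $\chi=\nu$ is now slightly below $1$. In all cases $0<\kappa-\beta<\chi\le\nu$.

An inequality $\lesssim$ between norms means the following. For every weight and every $x$-exponent $a\in(0,\alpha]$ on the right, it holds with some weight and some $x$-exponent $a>0$ on the left.

**Frequency decomposition.** Let $g=\sum_{k=1,2,4,\dots}\Delta_kg$ be a real Littlewood–Paley decomposition in $y$. For $k\ge2$, $\Delta_kg$ has Fourier support in $\{k/2\le|\zeta|\le2k\}$. For $r\in\mathbb R$ put
$$\|g\|_r=\sup_kk^r\|\Delta_kg\|_{\mathbf C^{a,0}},\qquad\|g\|_{2,r}=\sup_kk^r\|\Delta_kg\|_{\mathbf C^{2+a,0}}.$$
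For noninteger $r>0$ these are equivalent to the Hölder norms.

Let $J$ be a smooth radial cutoff to frequencies $|\zeta|\lesssim1/\varepsilon$, and put $K=J-1$. Then
$$\|fg\|_r\lesssim\|f\|_s\|g\|_r\qquad(-s<r\le s),\tag{1}$$
$$\|Kg\|_{r'}\lesssim\varepsilon^{r-r'}\|g\|_r\ \ (r'\le r),\qquad\|\varepsilon^j\nabla_y^jJg\|_{r'}\lesssim\varepsilon^{r-r'}\|g\|_r\ \ (r'\ge r-j),\tag{2}$$
$$|Kg|+\varepsilon^j|\nabla_y^jJg|\le\varrho\,\varepsilon^r\|g\|_{\mathbf C^{0,r}}\qquad(0\le r\le1,\ j\ge1).\tag{3}$$
These are the Bony and Bernstein estimates [BCD, Ch. 2]. Their proofs use only convolution with Schwartz kernels, so they allow polynomial weights and values in Hölder spaces.

**Schauder estimates.** The constant in the interior parabolic Schauder estimate is polynomial in the ellipticity bounds and the Hölder norms of the coefficients. To see this, make the leading matrix the identity at a point, dilate until the coefficients are nearly constant, and cover by the resulting small cylinders. So all Schauder constants below are weights. We also use that, for a nondegenerate diffusion with locally Hölder coefficients, expectations of continuous data solve the Kolmogorov equation classically for $t>0$.

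By (H1) and (H2), the frozen and homogenized processes have all moments bounded by weights, uniformly in time.

**Lemma 3.** *(a) If $f\in\mathbf C^{\alpha,r}$ and $0<r\le1+\beta$, then $\bar f\in\mathbf C^{0,r}$, and the centered solution of $L_1U=\bar f-f$ lies in $\mathbf C^{2+\alpha,r}$. Both maps are bounded.*

*(b) Let $w(t)=P_t^y(f-\bar f)$, $r\in[0,1]$ and $0<a'<a\le\alpha$. There is a nonincreasing $\ell\in L^1(0,\infty)$ such that*
$$\|w(t)\|_{\mathbf C^{0,r}}\lesssim\|f\|_{\mathbf C^{a,r}},\qquad\|w(t)\|_{\mathbf C^{2+a',r}}\lesssim\ell(t)\|f\|_{\mathbf C^{a,r}}.$$
*In particular $\ell(t)\le C/t$.*

*(c) For $\gamma\le r\le2+\beta$, we have $\|\bar P_tf\|_r\lesssim(1\wedge t)^{(\gamma-r)/2}\|f\|_\gamma$. For $t\ge2$, we have $\|\nabla\bar P_tf\|_{1+\beta}\lesssim\bar\ell(t-1)\|f\|_\gamma$.*

*Proof.* Part (a) is [XZ, Theorem 3.2]. Parts (b) and (c) are variants of [XZ, Theorem 3.5 and Lemma 4.3], and we recall the arguments.

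(c) Let $u=\bar P_tf$ with $\|f\|_\gamma=1$. For $t\ge2$, apply Schauder's estimate to $u-\bar\mu f$.

For $t\le2$, let $\Pi$ be the Taylor polynomial of $f$ at $y$ of degree $\lfloor\gamma\rfloor$. The moment bounds give $|u-\Pi|\le\omega t^{\gamma/2}$ on $[0,t]\times B(y,\sqrt t)$. Schauder's estimate for $u-\Pi$ then gives $\|u(t)\|_{2+\beta}\lesssim t^{(\gamma-2-\beta)/2}$. Use this for the blocks $k\ge t^{-1/2}$, and use $|u(t)-f|\le\omega t^{\gamma/2}$ for the others.

(b) For $r=0$ the same argument applies. It gives a rate $\ell_1(t)$ of order $t^{-1+(a-a')/2}$ for $t\le2$, and of order $\ell_0(t-1)$ afterwards.

For $r>0$, let $D$ be a difference in $y$ with step $|h|\le1$. Then
$$(\partial_t-L_1)Dw=(DL_1)\,w(t,x,y+h)=:f^h(t).$$
Use the case $r=0$ with an intermediate exponent $a''\in(a',a)$, enlarging $\ell_1$ accordingly. The $a''$-Hölder norm of $f^h(t)$ is $O(|h|\ell_1(t))$, so Duhamel's formula gives the first estimate. It also bounds the $(2+a')$-norm of $Dw-\mu_y(Dw)$ by $O(|h|^r(\ell_1+\ell_1*\ell_1))$. Finally, $\mu_y(Dw(t))=-\int_t^\infty\mu_y(f^h)$. So we may take $\ell(t)=\ell_1(t/2)+\int_t^\infty\ell_1$. ∎

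Define centered functions $U_1,U_2$ by
$$L_1U_1=\mathcal F-F-L_0\Phi,\qquad L_1U_2=\mathcal G-GG^*-\Gamma.$$
By (a), $\Phi\in\mathbf C^{2+\alpha,1+\beta}$, $U_1\in\mathbf C^{2+\alpha,\beta}$ and $U_2\in\mathbf C^{2+\alpha,\nu}$. Also $\mathcal F$ is $\beta$-Hölder and $\mathcal G$ is $\nu$-Hölder.

We use Itô's formula in the form
$$E\psi(0,Z_t)=E\psi(\tau,Z_{t-\tau})+\int_0^\tau E\big[(L_\varepsilon-\partial_r)\psi\big](r,Z_{t-r})\,dr,\qquad\tau\le t.\tag{4}$$
The functions $\psi$ below are continuous at $r=0$, and their derivatives have polynomial bounds for $r>0$. So (4) follows from (H0) and a limit at $r=0$.

## 3. The frozen system

Fix $y$, evaluate all coefficients at this $y$, and write $\mu=\mu_y$. Put
$$S_t=\int_0^tH(X^y_r)\,dr+\sqrt2\int_0^tG(X_r^y)\,dW_r,\qquad Q_t^\xi h(x)=E_x\big[e^{i\xi\cdot S_t}h(X^y_t)\big].$$
The pair $(X^y,S)$ has generator $\mathcal A=\Theta\Theta^*:\nabla_{x,s}^2+b\cdot\nabla_x+H\cdot\nabla_s$, and $Q^\xi$ is a semigroup.

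**Lemma 4.** *Let $\Lambda\ge1$. Let $g(x,s)$ be continuous, with $|g|\le(1+|x|)^p$ and with Fourier support in $s$ contained in $\{|\xi|\le4\Lambda\}$. Then $v(t,x,s)=E_xg(X_t^y,s+S_t)$ solves $\partial_tv=\mathcal Av$ classically for $t>0$, and*
$$|\nabla_s^jv|\le\varrho(x,y)\Lambda^j,\qquad|\nabla_xv|^2+|\nabla_x^2v|\le\varrho(x,y)(M+1/t).$$
*Here $M=\Lambda^2$ in general, $M=\Lambda$ in case Z, and $M=1$ in cases E and L. In case E the second bound holds with $\nabla_{x,s}$ in place of $\nabla_x$.*

*Proof.* The function $v$ has the same Fourier support as $g$, so the first bound is Bernstein's inequality. Case E is Schauder's estimate for $\mathcal A$.

For the general case and case Z we add viscosity in $s$. Fix $t_0>0$, and put $\delta^{-2}=M+2/t_0$ and $\lambda=(\delta\Lambda)^{-2}$. Define
$$\tilde v(t)=e^{(t-t_0)\lambda\Delta_s}v(t).$$
This makes sense because the Fourier support is bounded. For $|t-t_0|\le\delta^2$ the multiplier is uniformly bounded on $L^\infty$ functions with this support, so $|\tilde v|\le\varrho$ there.

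The function $\tilde v$ is the expectation of $e^{-t_0\lambda\Delta_s}g$ along the nondegenerate diffusion with generator $\mathcal A+\lambda\Delta_s$. Hence it is a classical solution, and so is $v$.

Now measure $x,s,t$ in units $\delta,\Lambda^{-1},\delta^2$. The diffusion form becomes $|\sigma^*\zeta+\delta\Lambda G^*\xi|^2+|\xi|^2$, and the drift becomes $(\delta b,\delta^2\Lambda H)$. We have $\delta^2\Lambda\le1$, and either $\delta\Lambda\le1$ or $G=0$. So Schauder's estimate applies with a weight as constant. Since $\tilde v(t_0)=v(t_0)$, the bound follows.

In case L, take a smooth $\phi$ with $\phi(0)=1$, $\phi=0$ on $[1,\infty)$ and $\int_0^1\phi=0$. Adding $\phi(r/(t\wedge1))h$ to the path $X^y_r$ moves its starting point by $h$ and leaves $(X_t^y,S_t)$ unchanged. By the Cameron–Martin formula,
$$v(t,x+h,s)=E_x\big[g(X_t^y,s+S_t)\,e^{I\cdot h-E(I\cdot h)^2/2}\big],$$
where $I$ is a centered Gaussian vector with $E|I|^2\le\omega/(t\wedge1)$. Differentiate once and twice at $h=0$. ∎

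Next we prove a weak Poincaré inequality, in the spirit of [RW], without assuming reversibility.

**Lemma 5.** *There are $\theta\in(0,1)$ and $\omega$ such that $\mu|f-\mu f|\le\omega(y)(\mu|\nabla f|)^\theta$ for all $f\in C^1$ with $|f|\le1$.*

*Proof.* We use the Harnack inequality of [BS, BRS]. It concerns a nonnegative solution of a stationary Fokker–Planck equation on a ball, with elliptic Hölder diffusion matrix and bounded drift. Such a solution has a density satisfying $\sup\le C\inf$ on the half ball, with $C$ depending only on these data.

Rescale as in §2. For some integer $p$ and all $R\ge1$, the density of $\mu$ varies by at most a factor $C$ on every ball $B(x,2r)$ with $|x|\le R+1$, where $r=(\omega R^p)^{-1}\le1$.

Let $f_r(x)$ be the average of $f$ on $B(x,r)$. By the fundamental theorem of calculus and Fubini's theorem,
$$\int_{|x|\le R+1}\Big(|f-f_r|(x)+\sup_{|x'-x|\le r}|f_r(x')-f_r(x)|\Big)\mu(dx)\le C\mu|\nabla f|.$$
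Start $X^y$ from $\mu$, and discard the events $|X^y_0|>R$ and $|X^y_\tau-X^y_0|>r$ by Markov's inequality. For $\tau\le1$ this gives
$$E|f(X^y_\tau)-f(X^y_0)|\le C\mu|\nabla f|+\omega\,(R^{-4p-4}+\tau^2R^{4p}).$$
Take $R$ to be an integer, and sum over $R^{4p+3}$ steps of length $\tau=R^{-4p-2}$. Together with (H1) at time $R$, this yields
$$\mu|f-\mu f|\le\mu|f-P_R^yf|+\omega/R\le CR^{4p+3}\mu|\nabla f|+\omega/R.$$
Optimize in $R$. ∎

**Proposition 6 (Cramér condition).** *For all $\xi$ and all measurable $h$ with $|h|\le1$,*
$$\mu|Q_1^\xi h|\le1-(1\wedge|\xi|^2)/\omega(y).\tag{C}$$

This is the only place where (N) is used, so Theorem 1 also holds with (C) in place of (N).

*Proof.* We use a hypocoercivity argument in the spirit of [DMS]. First let $\xi=\lambda e$ with $|e|=1$ and $\lambda\ge1$. Since $Q^\xi_t$ is a contraction on $L^1(\mu)$, we may take $h$ continuous.

Put $f=Q_t^\xi h$, $\delta=1-\mu|f(1)|$, $H_e=H\cdot e$ and $\Phi_e=\Phi\cdot e$. By Lemma 4,
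$$\partial_tf=L_1f+i\lambda H_ef+2i\lambda\,\sigma G^*e\cdot\nabla f-\lambda^2|G^*e|^2f.$$
Hence $(\partial_t-L_1)|f|^2=-2|Df|^2$, where $Df=\sigma^*\nabla f+i\lambda fG^*e$. Integrating gives $\int_0^1\mu|Df|^2dt\le\delta$. Condition (N), applied to real and imaginary parts, gives
$$|\nabla f|+\lambda|G^*e||f|\le\varrho|Df|.$$

Write $O_*$ for any function of $t$ whose $L^1(0,1)$ norm is at most $\omega\delta^{\theta/4}$. Let $m_0=\mu f$ and $m_1=\mu(\Phi_ef)$. By Cauchy–Schwarz, Lemma 5 and Jensen's inequality, for every weight $\varrho$,
$$\mu\big[\varrho\,(|\nabla f|+\lambda|G^*e||f|+|f-m_0|)\big]=O_*.\tag{5}$$
Since $\mu|f(t)|\ge1-\delta$ for $t\le1$, we get $|m_0|=1-O_*$. Then (5) gives $\mu|G^*e|^2\le\omega\delta^{\theta/4}$.

Invariance of $\mu$, applied to $\Phi_e(f-m_0)$, gives
$$\mu(\Phi_eL_1f)=\mu\big((f-m_0)H_e\big)-2\mu(\sigma^*\nabla\Phi_e\cdot\sigma^*\nabla f)=O_*.$$
Using the equation for $f$, (5) and $\mu H_e=0$, we obtain
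$$m_0'=\lambda O_*,\qquad m_1'=i\lambda\,m_0\,\mu(\Phi_eH_e)+\lambda O_*.$$
With $m_0^*$ the complex conjugate, it follows that $(m_0^*m_1)'=i\lambda\mu(\Phi_eH_e)+\lambda O_*$. Since $|m_0m_1|\le\omega$, integration over $(0,1)$ yields $\mu(\Phi_eH_e)\le\omega(\lambda^{-1}+\delta^{\theta/4})$.

From $\mu(L_1\Phi_e^2)=0$ we have $\mu(\Phi_eH_e)=\mu|\sigma^*\nabla\Phi_e|^2$. Therefore
$$1/\omega\le e\cdot\mathcal Ge=\mu|G^*e+\sigma^*\nabla\Phi_e|^2\le\omega(\lambda^{-1}+\delta^{\theta/4}).$$
This proves (C) for $|\xi|\ge\omega_1(y)$, for a suitable weight $\omega_1$.

For smaller $\xi$, note that every $h$ with $|h|\le1$ is the average of two functions of modulus one. So
$$\delta(\xi):=1-\sup_h\mu|Q_1^\xi h|=\inf_{u,v}E_\mu\big[1-\cos(\xi\cdot S_1+u(X^y_0)+v(X^y_1))\big],$$
where $u,v$ range over real functions. Since $1-\cos jx\le j^2(1-\cos x)$ for integers $j$, we have $\delta(j\xi)\le j^2\delta(\xi)$. Take $j=\lceil\omega_1/|\xi|\rceil$. ∎

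**Corollary 7.** *For all $p,m$ there is a weight $\varrho$ such that $|Q_T^\xi h(x)|\le\varrho(x,y)T^{-m}$ whenever $T\ge1$, $|\xi|\ge T^{-1/16}$ and $|h|\le(1+|x|)^p$.*

*Proof.* We may assume that $T$ exceeds a large weight $\omega(y)$, since otherwise the moment bound suffices. Then (C) gives $\mu|Q^\xi_1f|\le(1-T^{-1/4})\|f\|_\infty$.

Let $j=\lfloor\sqrt T\rfloor$ and $\tau=T/j$. Let $B$ be the ball of radius $T^{c_0}$ about $0$, with $c_0>0$ small. We have $|Q_\tau^\xi f|\le P^y_{\tau-1}|Q_1^\xi f|$ and $\ell_0(\tau-1)\le CT^{-1/2}$. So by (H1), $1_BQ_\tau^\xi$ has norm at most $1-\frac12T^{-1/4}$ on $L^\infty$. Thus $(1_BQ_\tau^\xi)^j1_Bh=O(T^{-m})$.

This function differs from $Q_T^\xi h$ by at most $\sum_{i=0}^jE_x[|h(X_T^y)|;\,X^y_{i\tau}\notin B]$. By the moment bounds, that sum is at most $\varrho T^{-m}$. ∎

## 4. Oscillating observables

Put $k_0=k\wedge\varepsilon^{-1}$, and
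$$\vartheta_k=k^{-\nu}\quad(k\le1/\varepsilon),\qquad\vartheta_k=\varepsilon^\chi(\varepsilon k)^\beta\quad(k>1/\varepsilon).$$
Note that $\vartheta_k\ge1/k_0$.

**Proposition 8.** *Let $\eta>0$ and $2\le k\le\varepsilon^{-1/\beta}$. If $g$ has Fourier support in $y$ contained in $\{k/2\le|\zeta|\le2k\}$, then*
$$|E_zg(Z_t)|\le\varrho(z)\,k^\eta\vartheta_k\|g\|_{\mathbf C^{a,0}}\qquad\text{for all }t\ge k^\eta k_0^{-2}.$$

*Proof.* **Step 0: reductions.** We may take $g$ real with norm $1$, $\eta$ small and $k$ large. It suffices to prove the statement with $k^{C\eta}$ in place of $k^\eta$, for an absolute constant $C$.

By the Markov property and (H0), it suffices to treat one time $t_*\le k^{C\eta}k_0^{-2}\le1$ and an arbitrary starting point $z_0=(x_0,y_0)$. Below, $\omega=\omega(y_0)$, and a superscript $0$ means that coefficients are evaluated at $y=y_0$.

Let $\Psi=J\Phi$. By (3),
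$$C_1:=L_\varepsilon(y+\varepsilon\Psi)=F+\varepsilon^{-1}L_1K\Phi+L_0\Psi+\varepsilon L_2\Psi$$
is bounded by a weight. So is the diffusion coefficient of $Y+\varepsilon\Psi(Z)$. Hence
$$\|Y_t-y_0\|_{L^p}\le\varrho(z_0)(\sqrt t+\varepsilon),\qquad t\le1.\tag{6}$$

Multiply $g$ by $\phi(y-y_0)$, where $\phi$ is a real Schwartz function with $\phi(0)=1$ and Fourier support in $B(0,\frac12)$. By (6), this changes $Eg(Z_{t_*})$ by at most $\varrho(z_0)k^{C\eta}/k_0$, which is acceptable.

Let $\mathcal B$ be the class of functions with Fourier support in $\{k/4\le|\zeta|\le4k\}$ and with $|g|_{\mathcal B}:=\sup_y\|g(\cdot,y)\|_{\mathbf C^a}<\infty$, for some $a>0$ and some weight in $x$. Our new $g$ lies in $\mathcal B$, with $|g|_{\mathcal B}\le\omega$. On $\mathcal B$, the operator $\nabla_y$ has norm $O(k)$.

**Step 1: the range $\varepsilon k\le k^{-\eta}$.** Put $\tau=k^{\eta-2}$, $j_*=\lceil1/\eta\rceil$ and $t_*=j_*\tau$. We prove by induction on $j\le j_*$, for every exponent and weight in the definition of $\mathcal B$, that
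$$|Eg(Z_t)|\le\varrho(z_0)\big(\tau^{\nu/2}+(\varepsilon k)^j\big)|g|_{\mathcal B}\qquad(g\in\mathcal B,\ j\tau\le t\le t_*).\tag{7}$$
The case $j=j_*$ is what we need, and the case $j=0$ is (H0).

For the inductive step, let $|g|_{\mathcal B}=1$ and define
$$g^\flat(y)=\mu_{y_0}(g(\cdot,y)),\qquad u(r)=e^{r\mathcal G^0:\nabla^2}g^\flat,\qquad w(r)=P_r^{y_0}(g-g^\flat).$$
These functions lie in $\mathcal B$. Heat flow on an annulus gives $|\nabla^iu(r)|\le\omega k^ie^{-k^2r/\omega}$ [BCD, Lemma 2.4], and Lemma 3(b) controls $w$. Set
$$\psi=\psi_1+w(r/\varepsilon^2),\qquad\psi_1=u+\varepsilon\Psi\cdot\nabla u+\varepsilon^2U_2^0:\nabla^2u.$$

Write $O(\mathsf d)$ for any quantity bounded by $\omega\varrho(z)(|y-y_0|^\nu+1/k)$. Since $\varepsilon\le1/k$, direct differentiation gives
$$(L_\varepsilon-\partial_r)\psi_1=C_1\cdot\nabla u+C_2:\nabla^2u+\varepsilon C_3:\nabla^3u+\varepsilon^2C_4:\nabla^4u,$$
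where
$$\begin{aligned}C_2&=GG^*+\Gamma+L_1U_2^0-\mathcal G^0+O(\mathsf d),\\ C_3&=(GG^*-\mathcal G^0)\otimes\Psi+H\otimes U_2^0+2G\sigma^*\nabla_xU_2^0+O(\mathsf d),\\ C_4&=(GG^*-\mathcal G^0)\otimes U_2^0.\end{aligned}$$
The displayed parts are $\nu$-Hölder in $y$, so freezing them at $y_0$ costs $O(\mathsf d)$. The displayed part of $C_2$ vanishes at $y_0$, by the definition of $U_2$. Similarly,
$$(L_\varepsilon-\partial_r)\,w(r/\varepsilon^2)=\varepsilon^{-2}\big[(\varepsilon L_0^0+\varepsilon^2L_2^0)w+\ell(r/\varepsilon^2)O(\mathsf d)\big].$$

Operators with frozen coefficients preserve the Fourier support in $y$. We conclude that
$$(L_\varepsilon-\partial_r)\psi=\ell_*(r)\big(\varepsilon k\,g_r+O(\mathsf d)\big),\qquad\ell_*(r)=k^2e^{-k^2r/\omega}+\varepsilon^{-2}\ell(r/\varepsilon^2),$$
with $g_r\in\mathcal B$, $|g_r|_{\mathcal B}\le\omega$ and $\int_0^\infty\ell_*\le\omega$.

Both $\psi(0)-g$ and $\psi(\tau)$ also have the form $\varepsilon k\,g'+O(\mathsf d)$, with $g'\in\mathcal B$ and $|g'|_{\mathcal B}\le\omega$. For the first, freeze $\Psi$. For the second, use $e^{-k^\eta/\omega}\le C\omega^{1/\eta}/k$ and $\ell(\tau/\varepsilon^2)\le C\varepsilon k$.

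Now apply (4) with $t\ge(j+1)\tau$. By (6), the $O(\mathsf d)$ terms contribute at most $\varrho(z_0)\tau^{\nu/2}$. The other terms carry a factor $\varepsilon k$ and are evaluated at times at least $j\tau$, so (7) applies to them. This proves (7) for $j+1$.

**Step 2: the range $\varepsilon k>k^{-\eta}$.** Put $\Lambda=1\vee\varepsilon k$, $T=k^{20\eta}$ and $t_*=\varepsilon^2T$. The process $\hat Z_r=(X_{\varepsilon^2r},(Y_{\varepsilon^2r}-y_0)/\varepsilon)$ has generator
$$\hat{\mathcal A}=\Theta\Theta^*:\nabla^2+(b+\varepsilon c)\cdot\nabla_x+(H+\varepsilon F)\cdot\nabla_s,$$
with coefficients evaluated at $(x,y_0+\varepsilon s)$.

Let $\mathcal A$ and $v$ be as in Lemma 4, with parameter $y_0$ and data $g(x,y_0+\varepsilon s)$. For $t_1=k^{-6/a}$,
$$|v(t_1)-v(0)|\le\varrho\,(t_1^{a/2}+\Lambda t_1^{1/2})\le\varrho k^{-2}.$$
By Step 0 and Fourier inversion, $g(x,y)=\int e^{i\zeta\cdot(y-y_0)}h_\zeta(x)\,d\zeta$. The integral is over $k/4\le|\zeta|\le4k$, and $|h_\zeta(x)|\le\varrho(x,y_0)$. On this set $|\varepsilon\zeta|\ge T^{-1/16}$. So Corollary 7, with $m$ large, gives $|v(T+t_1,x_0,0)|\le\varrho(z_0)k^{-2}$.

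Itô's formula now yields
$$|Eg(Z_{t_*})|\le\varrho(z_0)k^{-2}+E\int_0^T|(\hat{\mathcal A}-\mathcal A)v|(T+t_1-r,\hat Z_r)\,dr.\tag{8}$$

Let $\hat\varrho$ denote any function $\omega\,\varrho(x,y_0+\varepsilon s)(1+|s|)^2$. By (6), its $L^p$ norms along $\hat Z$ are at most $\varrho(z_0)T$. Also $\int_{t_1}^{T+t_1}dt/t\le CT$.

In cases E, L and Z, Lemma 4 gives
$$|(\hat{\mathcal A}-\mathcal A)v|\le\hat\varrho\,\Xi\,(1+1/t),$$
with $\Xi=\varepsilon^\nu$ in cases E and L, and $\Xi=\varepsilon\Lambda$ in case Z. In case L we used that $\hat{\mathcal A}-\mathcal A$ contains no $s$-derivative. So the integral in (8) is at most $\varrho(z_0)T^2\Xi$.

In the general case, put $\Xi=\varepsilon^\nu\Lambda+\varepsilon\Lambda^2$ and suppose $\Xi\le1$. Let $V_j=\Lambda^{-j}\nabla_s^jv$. Lemma 4 applies to each $V_j$.

The terms of $(\hat{\mathcal A}-\mathcal A)V_j$ coming from $b,\sigma,H,c,F$ are bounded by $\hat\varrho\,\varepsilon(\Lambda^2+1/t)$. The term quadratic in $G-G^0$ is bounded by $\hat\varrho\,\varepsilon^{2\nu}\Lambda^2$. The linear one is a contraction of $2(G-G^0)$ with $\Theta^{0*}\nabla\nabla_sV_j$. Hence
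$$|(\hat{\mathcal A}-\mathcal A)V_j|\le\hat\varrho\,\Xi\,\big(1+1/t+|\Theta^{0*}\nabla V_{j+1}|\big).\tag{9}$$
Lemma 4 also gives $|(\Theta-\Theta^0)^*\nabla V_j|^2\le\hat\varrho(1+1/t)$.

Put $e_j=1+E\int_0^T|\Theta^{0*}\nabla V_j|^2dr$, evaluated along the path as in (8). Apply Itô's formula to $|V_j|^2$, using
$$(\hat{\mathcal A}-\partial_t)|V_j|^2=2V_j\cdot(\hat{\mathcal A}-\mathcal A)V_j+2|\Theta^*\nabla V_j|^2.$$
With (9) and Cauchy–Schwarz, this gives $e_j\le\varrho(z_0)T^2e_{j+1}^{1/2}$. Lemma 4 gives the crude bound $e_j\le\varrho(z_0)Tk^2$.

Iterating a number of times that depends only on $\eta$, we find $e_1\le\varrho(z_0)T^5$. By (9) with $j=0$, the integral in (8) is at most $\varrho(z_0)T^5\Xi$.

If $\Xi>1$ we use (H0) instead. In every case, therefore,
$$|Eg(Z_{t_*})|\le\varrho(z_0)\big(k^{-2}+T^5(1\wedge\Xi)\big).$$

It remains to check that $1\wedge\Xi\le2\vartheta_k$. If $k\le1/\varepsilon$, then $\Xi\le2\varepsilon^\nu\le2k^{-\nu}$. If $k>1/\varepsilon$, cases E and L are immediate. In the other cases use $1\wedge(x+x^2)\le2x^\beta$, with $x=\varepsilon\Lambda$ in case Z and $x=\varepsilon^{\min(\nu,1/2)}\Lambda$ in general. ∎

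Define
$$\mathcal N(g)=\|g\|_\beta+\varepsilon^{-\kappa}\|g\|_{\beta-\kappa}.$$
A function with $\mathcal N(g)\le1$ may be as large as $\varepsilon^\beta$ pointwise, but its expectation is smaller.

**Corollary 9.** *For every $q_0>(\kappa-\beta)/2$ and $t>0$,*
$$|E_zg(Z_t)|\le\varrho(z)\,\varepsilon^\kappa(1\wedge t)^{-q_0}\mathcal N(g).$$

*Proof.* Let $\mathcal N(g)=1$. Then
$$\|\Delta_kg\|_{\mathbf C^{a,0}}\le k^{-\beta}(\varepsilon k_0)^\kappa\le\varepsilon^\kappa k_0^{\kappa-\beta}.$$
By (H0), the block $k=1$ and the blocks $k>\varepsilon^{-1/\beta}$ contribute $O(\varepsilon^\kappa)$. The other blocks satisfy $k_0\ge k^\beta$. Fix a small $\eta>0$.

If $t<k^\eta k_0^{-2}$, use (H0) together with
$$k_0^{\kappa-\beta}\le t^{-q_0}k^{\eta q_0}k_0^{\kappa-\beta-2q_0}\le t^{-q_0}k^{-\eta}.$$
These blocks contribute $O(\varepsilon^\kappa t^{-q_0})$.

Otherwise Proposition 8 applies. It gives $\varepsilon^\kappa k^{\kappa-\beta-\nu+\eta}$ for $k\le1/\varepsilon$, and $\varepsilon^{\beta+\chi}k^\eta$ for $1/\varepsilon<k\le\varepsilon^{-1/\beta}$. Both dyadic sums are $O(\varepsilon^\kappa)$, because $\kappa<\beta+\chi\le\beta+\nu$. ∎

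## 5. Proof of Theorem 1

**The remainder operators.** Since $\kappa-\beta<\nu$ and $\kappa\le1$, estimates (1) and (2) give
$$\mathcal N(fg)\lesssim\|f\|_\nu\,\mathcal N(g),\qquad\mathcal N(Jg)\lesssim\mathcal N(g),\qquad\mathcal N(\varepsilon g)\lesssim\|g\|_\beta,\tag{10}$$
$$\mathcal N(\varepsilon^{-j}Kg)\lesssim\|g\|_{\beta+j}\ \ (j=0,1),\qquad\mathcal N(\varepsilon^j\nabla_y^jJg)\lesssim\|g\|_\beta\ \ (j=1,2).\tag{11}$$
Define
$$\mathcal R_1=\varepsilon^{-1}L_1K+L_0K+\varepsilon L_2J,\qquad\mathcal R_2=L_1K+\varepsilon L_0J+\varepsilon^2L_2J,$$
and, for $f=f(y)$,
$$\mathcal Df=Kf+\varepsilon J(\Phi\cdot\nabla Jf)+\varepsilon^2J(U_1\cdot\nabla Jf+U_2:\nabla^2Jf).$$
We claim that
$$\mathcal N(\mathcal R_1g)\lesssim\|g\|_{2,1+\beta},\quad\mathcal N(\mathcal R_2g)\lesssim\|g\|_{2,\beta},\quad\mathcal N(\mathcal Df)\lesssim\|f\|_\beta,\quad\mathcal N(\bar LKf)\lesssim\|\nabla f\|_{1+\beta}.\tag{12}$$

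The only coefficients that may fail to be $\nu$-Hölder are $c,F,\mathcal F$ and $U_1$. Terms without them are covered by (11) and the first two rules of (10). The terms with them are
$$\varepsilon\,c\cdot\varepsilon^{-1}K\nabla_xg,\quad\varepsilon F\cdot J\nabla_yg\ \ \text{in }\mathcal R_1;\qquad\varepsilon\,c\cdot J\nabla_xg,\quad\varepsilon F\cdot\varepsilon\nabla_yJg\ \ \text{in }\mathcal R_2;$$
$$\varepsilon J(U_1\cdot\varepsilon\nabla Jf)\ \ \text{in }\mathcal D;\qquad\varepsilon\mathcal F\cdot\varepsilon^{-1}K\nabla f\ \ \text{in }\bar LK.$$
Each is $\varepsilon$ times a function controlled in $\|\cdot\|_\beta$, so the third rule of (10) applies. This proves (12).

From (3) we also have the pointwise bounds
$$|\mathcal Df|\le\varrho\,\varepsilon^\kappa\|f\|_{\mathbf C^{0,\kappa}},\qquad|\mathcal R_2g|+|KL_1g|\le\varrho\,\varepsilon^\kappa\|g\|_{\mathbf C^{2,\kappa}}.\tag{13}$$

Normalize $\|\varphi\|_{\mathbf C^{\alpha,\gamma}}=1$. By Lemma 3(a), $\|\bar\varphi\|_\gamma\lesssim1$.

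**The averaged part.** Put
$$u(r)=\bar P_r\bar\varphi,\qquad u_0=Ju,\qquad u_1=\Phi\cdot\nabla u_0,\qquad u_2=U_1\cdot\nabla u_0+U_2:\nabla^2u_0.$$
The corrector equations say that
$$L_0u_0+L_1u_1=0,\qquad L_2u_0+L_0u_1+L_1u_2=\bar Lu_0.$$
So $\psi=u+\mathcal Du=u_0+\varepsilon Ju_1+\varepsilon^2Ju_2$ has the exact residual
$$R:=(L_\varepsilon-\partial_r)\psi=\bar LKu-\mathcal D\bar Lu+\mathcal R_1u_1+\mathcal R_2u_2.$$
By (12), $\mathcal N(R(r))\lesssim\|\nabla u(r)\|_{1+\beta}$. By Lemma 3(c), this is $O(r^{-1+(\gamma-\beta)/2})$ for $r\le2$, and $O(\bar\ell(r-1))$ afterwards. Formula (4) with $\tau=t$ gives
$$E\bar\varphi(Y_t)-u(t,y)=\mathcal Du(t)(z)-E\mathcal D\bar\varphi(Z_t)+\int_0^tER(r,Z_{t-r})\,dr.\tag{14}$$

Take $q_0=(\gamma-\beta)/2$ in situation (i), and $q_0=q$ in situation (ii). In both, $(\kappa-\beta)/2<q_0<1$. By Corollary 9, the integral in (14) is at most
$$\varrho(z)\varepsilon^\kappa\int_0^t\mathcal N(R(r))\,(1\wedge(t-r))^{-q_0}dr\le\varrho(z)\varepsilon^\kappa(1\wedge t)^{(\gamma-\beta)/2-q_0}\le\varrho(z)\varepsilon^\kappa(1\wedge t)^{-q}.$$

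Lemma 3(c), with $r=\gamma$ or $r$ slightly above $\kappa$, gives $\|u(t)\|_{\mathbf C^{0,\kappa}}\lesssim(1\wedge t)^{-q}$. So (13) bounds the first term of (14). The second term is bounded by (13) in situation (i), and by (12) and Corollary 9 in situation (ii). Thus (14) is at most $\varrho(z)\varepsilon^\kappa(1\wedge t)^{-q}$ in absolute value.

**The centered part.** Let $\tilde\varphi=\varphi-\bar\varphi$ and $w(r)=P_r^y\tilde\varphi$. Applying (4) to $Jw(r/\varepsilon^2)$ gives
$$E\tilde\varphi(Z_t)=w(t/\varepsilon^2,z)+Kw(t/\varepsilon^2,z)-EK\tilde\varphi(Z_t)+\varepsilon^{-2}\int_0^tE\big[(\mathcal R_2-KL_1)w\big](r/\varepsilon^2,Z_{t-r})\,dr.$$
By (H1), the first term is at most $\varrho(z)\ell_0(t/\varepsilon^2)\|\tilde\varphi\|_{\mathbf C^{0,0}}$.

In situation (i), the other three terms are at most $\varrho(z)\varepsilon^\kappa$, by (3), (13) and Lemma 3(b).

In situation (ii), (3) and Lemma 3(b) give
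$$|Kw(t/\varepsilon^2,z)|\le\varrho(z)\varepsilon^\beta\min(1,\varepsilon^2/t)\le\varrho(z)\varepsilon^\kappa t^{-(\kappa-\beta)/2}.$$
The third term is covered by (11) and Corollary 9. By (11), (12), Lemma 3(b) and Corollary 9, the integral is at most
$$\varrho(z)\varepsilon^\kappa\int_0^t\varepsilon^{-2}\ell(r/\varepsilon^2)(1\wedge(t-r))^{-q}dr\le\varrho(z)\varepsilon^\kappa(1\wedge t)^{-q}.$$
For the last step, use $\ell\in L^1$ on $r\le t/2$, and $\varepsilon^{-2}\ell(r/\varepsilon^2)\le C/t$ on $r\ge t/2$.

Adding the averaged and centered parts proves the theorem. ∎

## 6. Proof of Theorem 2

**Part (b).** Take $d=n=1$, $b=-x$, $c=-y$, $H=x$, $F=0$ and $\sigma=(1,0)$. Take $G=0$ for case L, and $G=(0,1)$ for case E. These are stable Gaussian systems, and the hypotheses are elementary to check.

For $\varphi=x$ we have $\bar\varphi=0$. On the other hand,
$$\int_1^2EX_t\,dt=\varepsilon(EY_2-EY_1)=\varepsilon\big((e^{-2}-e^{-1})y+o(1)\big).$$
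So no exponent above $1$ is admitted.

**A device for (a) and (c).** We shall construct systems $(X,Y)$ with scalar $Y$, $H=0$, $F=-y$, bounded $G$, and $\mathcal G$ bounded below. Given $f\in\mathbf C^{\alpha,\beta}$, with the fixed weight $(1+|z|)^2$, add a second slow variable
$$dY'=(-Y'+f(X,Y))\,dt+\sqrt2\,dB,\qquad Y'_0=0,$$
where $B$ is an independent Brownian motion.

This preserves (H0), (H1), (R) and ellipticity. The enlarged limit is uniformly elliptic, with drift $(-y,-y'+\bar f(y))$ and Lyapunov functions $(1+y^6+y'^2)^p$. So (H2) follows from Harris' theorem [HM]: a Lyapunov function together with a minorization on its sublevel sets gives exponential mixing in the weighted norm.

The error for the coordinate $y'$ is the bounded linear functional
$$\mathcal E(f)=\int_0^te^{r-t}\,\mathrm{Err}_r(f,z)\,dr.$$
Suppose that for $\varepsilon=2^{-j}$, with $j$ large, there are $t\in[1,\infty]$ and $|z|\le Cj$ for which this functional $\mathcal E_j$ has norm at least $c_0\varepsilon^{\kappa_0}$. Here $t=\infty$ means the limit $t\to\infty$. The uniform boundedness principle then gives a single $f$ with
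$$\sup_j\,j\,2^{j\kappa_0}|\mathcal E_j(f)|=\infty.$$
The enlarged system for this $f$ admits no exponent above $\kappa_0$.

**Part (a).** Take
$$L_\varepsilon=\varepsilon^{-2}(\partial_x^2-x\partial_x)+\mathsf a(x,y)\partial_y^2-y\partial_y,\qquad\mathsf a=1+c_1\sin x\sum_{i\ge0}2^{-i\nu}\cos(2^iy),$$
with $c_1>0$ so small that $\frac12\le\mathsf a\le\frac32$. This system is in case E, satisfies the hypotheses, and is ergodic with invariant law $\pi_\varepsilon$. The limiting invariant law $\pi_0$ is the standard Gaussian on $\mathbb R^2$.

For $\varepsilon=2^{-j}$ put
$$f_\varepsilon=L_\varepsilon\big(\varepsilon^{2+\beta}x\cos(y/\varepsilon)\big)=-\varepsilon^\beta(1+\mathsf a)\,x\cos(y/\varepsilon)+\varepsilon^{1+\beta}xy\sin(y/\varepsilon).$$
These functions are bounded in $\mathbf C^{\alpha,\beta}$, and $\pi_\varepsilon(f_\varepsilon)=0$ by invariance.

We have $\pi_0(x)=0$ and $\pi_0(x\sin x)=e^{-1/2}$. Moreover $\pi_0(\cos2^iy\,\cos2^jy)$ is nonnegative, and is at least $\frac12$ when $i=j$. Hence
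$$\pi_0(f_\varepsilon)\le-\tfrac12c_1e^{-1/2}\varepsilon^{\beta+\nu}.$$
Apply the device with $t=\infty$ and $\kappa_0=\beta+\nu$.

**Part (c).** Let $d=2$ and $x^\perp=(-x_2,x_1)$. Choose smooth radial functions $\phi_1,\phi_2$ with values in $[0,1]$ such that

- $\phi_1=1$ for $|x|\le\frac34$, and $\phi_1=0$ for $|x|\ge1$;
- $\phi_2=0$ for $|x|\le\frac14$, and $\phi_2=1$ for $|x|\ge\frac12$.

Take
$$\sigma=I,\quad b=-x+y^2\phi_1x,\quad c=-yx^\perp,\quad H=0,\quad F=-y,\quad G=\phi_2\,(x^\perp)^*/|x|^2.$$

*The hypotheses.* Outside the unit disc the frozen process is an Ornstein–Uhlenbeck process, and $c\cdot\nabla_x$ annihilates radial functions. So a smooth radial function that is constant on the unit disc and equals $|x|^p$ far out is a Lyapunov function, uniformly in $y$ and $\varepsilon$. Since $G$ is bounded, (H0) follows.

On $|x|\le\frac54$ we have $L_1|x|^2\ge\frac78$. So the frozen process leaves this disc before time $4$ with probability at least $\frac12$. From then on, its kernel dominates that of the Ornstein–Uhlenbeck process killed on the unit disc. This gives a minorization at time $5$ on every ball, uniformly in $y$.

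Harris' theorem yields (H1). The minorization also bounds $\mu_y(1<|x|<2)$ below, so $\mathcal G=\mu_y|G|^2$ is bounded below. By uniqueness, $\mu_y$ is rotation invariant.

*The resonance.* The function $\arg x$ is locally harmonic, with gradient $x^\perp/|x|^2$. So as long as $|X|\ge\frac12$, Itô's formula gives
$$d\arg X=\varepsilon^{-1}dY.\tag{15}$$
Start from $X_0=(1,0)$ and $Y_0=y_\varepsilon=10|\log\varepsilon|$, and put $m=\log^2\varepsilon$. With probability tending to $1$, $Y_t^2\ge5m$ on $[0,1]$.

For $V=|x|^{-m}$,
$$L_1V=mV\,(m|x|^{-2}+1-y^2\phi_1).$$
When $y^2\ge5m$, this is nonpositive on $\frac12\le|x|\le\frac34$. It is at most $3m^2(4/3)^m$ on $|x|\ge\frac34$. By optional stopping, the probability that $|X|$ reaches $\frac12$ before time $1$ is at most
$$o(1)+2^{-m}\big(1+3m^2(4/3)^m\varepsilon^{-2}\big)=o(1).$$

Now put
$$f_\varepsilon=\varepsilon^\beta\phi_2(x)\cos\big(\arg x-(y-y_\varepsilon)/\varepsilon\big).$$
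These functions are bounded in $\mathbf C^{\alpha,\beta}$, and $\bar f_\varepsilon=0$ by rotation invariance. By (15), $Ef_\varepsilon(X_r,Y_r)=\varepsilon^\beta(1-o(1))$ uniformly for $r\le1$. Apply the device with $t=1$ and $\kappa_0=\beta$. ∎

## References

- [BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
- [BDG] O. Butkovsky, K. Dareiotis, M. Gerencsér, Approximation of SDEs: a stochastic sewing approach, *Probab. Theory Related Fields* 181 (2021).
- [BRS] V. Bogachev, M. Röckner, S. Shaposhnikov, Zvonkin's transform and the regularity of solutions to double divergence form elliptic equations, *Comm. Partial Differential Equations* 48 (2023).
- [BS] V. Bogachev, S. Shaposhnikov, Integrability and continuity of solutions to double divergence form equations, *Ann. Mat. Pura Appl.* 196 (2017).
- [BW] J. Birrell, J. Wehr, Homogenization of dissipative, noisy, Hamiltonian dynamics, *Stochastic Process. Appl.* 128 (2018).
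- [DL] J. De Simoi, C. Liverani, Limit theorems for fast–slow partially hyperbolic systems, *Invent. Math.* 213 (2018).
- [DMS] J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, *Trans. Amer. Math. Soc.* 367 (2015).
- [FP] N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, *Bernoulli* 16 (2010).
- [HM] M. Hairer, J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).
- [Ho] T. Holland, On the weak rate of convergence for the Euler–Maruyama scheme with Hölder drift, *Stochastic Process. Appl.* 174 (2024).
- [LXYZ] Y. Li, L. Xie, L. Yang, Q. Zhang, Central limit theorem for the Smoluchowski–Kramers approximation, arXiv:2610.30835.
- [PV] E. Pardoux, A. Veretennikov, On Poisson equation and diffusion approximation 2, *Ann. Probab.* 31 (2003).
- [RW] M. Röckner, F.-Y. Wang, Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups, *J. Funct. Anal.* 185 (2001).
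- [RX] M. Röckner, L. Xie, Diffusion approximation for fully coupled stochastic differential equations, *Ann. Probab.* 49 (2021); arXiv:2008.04817.
- [XZ] L. Xie, X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.
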